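# Chamfer Distance in Linear Time from Three Sorted Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Indyk showed that the $\ell_1$ Chamfer distance between two sets of $n$ points in $d$ dimensions can be $(1+\varepsilon)$-approximated in time $O(nd(\log\log n+\log\frac1\varepsilon)/\varepsilon^2)$. We give a short, elementary proof of the stronger bound $O(nd/\varepsilon^2)$. The algorithm sorts the points along three random directions and then runs random threshold tests that stop early. The same argument works for $\ell_p$ with $1<p\le2$.

## 1. Introduction

Let $A,B\subseteq\{1,\dots,\mathrm{poly}(n)\}^d$ be nonempty sets of at most $n$ points each, and let $\|\cdot\|$ be the $\ell_1$ norm. The *Chamfer distance* from $A$ to $B$ is
$$
\mathrm{CH}=\sum_{a\in A}\mathrm{opt}_a,\qquad \mathrm{opt}_a=\min_{b\in B}\|a-b\|.
$$
As in [FI25], we use a randomized word RAM with $\Theta(\log n)$-bit words. The input must be addressable, so $d\le\mathrm{poly}(n)$.

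**Previous results.** Bakshi, Indyk, Jayaram, Silwal and Waingarten [BIJSW23] gave a $(1+\varepsilon)$-approximation in time $O(nd\log n/\varepsilon^2)$, for both $\ell_1$ and $\ell_2$. The best known bound for $\ell_1$ is due to Feng and Indyk [FI25, Theorem 1.1]:
$$
O\big(nd(\log\log n+\log\tfrac1\varepsilon)/\varepsilon^2\big).
$$
Their proof has three stages:

1. two randomly shifted quadtrees, built by word-parallel transposition of bit matrices;
2. a nearest-neighbor tournament based on medians of Cauchy sketches;
3. rejection sampling on top of importance sampling.

Feng and Woodruff [FW26] combined this framework with fast embeddings. They obtained the same bound for $\ell_2$. For $1<p<2$ and $d\ge\mathrm{poly}(\log n,1/\varepsilon)$, they obtained $nd\cdot\mathrm{poly}(\log\log n,\log\frac1\varepsilon)/\varepsilon^2$ for $\ell_p$. We know of no earlier proof of the Feng–Indyk theorem that avoids their framework.

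**What is new.** We replace the three stages by a single sampling loop, and the logarithmic factors disappear.

> **Theorem 1.** Given $A$, $B$ and $0<\varepsilon\le1$, one can compute in worst-case time $O(nd/\varepsilon^2)$ a number that lies in $[\mathrm{CH}/(1+\varepsilon),\,(1+\varepsilon)\mathrm{CH}]$ with probability at least $2/3$.

This implies the Feng–Indyk theorem, in the same model. For constant $\varepsilon$ it matches the $\Omega(nd)$ lower bound noted in [FI25]. As usual, the median of $O(\log\frac1\delta)$ runs fails with probability at most $\delta$.

The proof uses no lemma from the papers above. Its probabilistic tools are the inequalities of Markov and Chebyshev and the 1-stability of the Cauchy distribution.

**The idea.** $\mathrm{CH}$ is the number of pairs $(a,u)$ with $a\in A$ and $u\in\{1,\dots,\mathrm{opt}_a\}$. We estimate this number by testing random pairs. To test $(a,u)$, we walk away from $a$ along random projections and stop at the first point of $B$ at distance less than $u$.

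A point $b$ can delay this walk for at most $\|a-b\|$ values of $u$. It lies on the way to $a$'s nearest neighbor with probability $O(\mathrm{opt}_a/\|a-b\|)$. The factors $\|a-b\|$ cancel, so the expected work per successful test is $O(n)$ distance computations.

**Credit for ingredients.**

- Sampling in proportion to crude upper bounds on $\mathrm{opt}_a$ comes from [BIJSW23]. Stable projections come from [Ind06].
- Reading sorted random projections outward from a query appears in [FKS03, LM16].
- Euclidean analogues of inequality (3) below appear in [Kle97, DS13].
- Taking the better of two independent copies to control a $1/t$ tail parallels the two quadtrees of [FI25].
- Stopping a scan early is a known technique for the Hausdorff distance [TH15].
- Sampling until a fixed number of successes is classical [Hal45, DKLR00].

Our contribution is the threshold estimator for $\mathrm{CH}$ and the cancellation that bounds its cost.

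## 2. The algorithm

Put $k=\lceil40/\varepsilon^2\rceil$. If $k\ge n$, brute force takes time $O(n^2d)=O(nd/\varepsilon^2)$, so assume $k<n$.

**Step 1: sort.** Draw $c_1,c_2,c_3\in\mathbb R^d$ with independent standard Cauchy entries. For $j=1,2,3$, sort the points $x\in A\cup B$ by $c_j\cdot x$.

This gives every $a\in A$ six *lists*: in each order, the points of $B$ met when walking left from $a$, and those met when walking right. If $a\in B$, then $a$ itself is the first entry of each rightward list. A list is represented by a pointer into a sorted copy of $B$.

**Step 2: bound.** Let $D_a$ be the smallest distance from $a$ to the first entry of one of its nonempty lists. Put
$$
\Omega=\{(a,u):a\in A,\ u\in\{1,\dots,D_a\}\},\qquad D=|\Omega|=\sum_{a\in A}D_a .
$$
If $D=0$, output $0$.

**Step 3: test.** Repeat the following *trial* until $k$ trials have succeeded.

> Draw $(a,u)$ uniformly from $\Omega$. Read the lists of $a$ in *rounds*. In each round, take the next entry $b$ of every unfinished list and compute $\|a-b\|$. The trial *fails* as soon as some $\|a-b\|<u$. It *succeeds* if all six lists run out without a failure.

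**Step 4: output** $kD/T$, where $T$ is the number of trials made.

Section 3 analyzes the algorithm with exact Cauchy variables. Section 4 implements it on the word RAM.

## 3. Analysis

If $\mathrm{CH}=0$, then $A\subseteq B$. In that case every $D_a$ is $0$ and the output is correct. Assume from now on that $\mathrm{CH}>0$.

### Accuracy

Fix the three orders. The lists of $a$ cover $B$, so the trial $(a,u)$ succeeds exactly when $u\le\mathrm{opt}_a$. Since $\mathrm{opt}_a$ is an integer and $D_a\ge\mathrm{opt}_a$, exactly $\mathrm{CH}$ of the $D$ pairs succeed.

Hence $T$ is a sum of $k$ independent geometric variables with success probability $q=\mathrm{CH}/D$. The variable $X=qT/k$ has mean $1$ and variance $(1-q)/k$. By Chebyshev's inequality,
$$
\Pr\big[\,|X-1|>\varepsilon/2\,\big]\le\frac4{k\varepsilon^2}\le\frac1{10}.\tag{1}
$$
The output equals $\mathrm{CH}/X$. When $|X-1|\le\varepsilon/2$, this is within a factor $1+\varepsilon$ of $\mathrm{CH}$.

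### The number of rounds

By 1-stability, $c_j\cdot x$ is distributed as $\|x\|Z$, where $Z$ is standard Cauchy. We have $\Pr[|Z|\le t]=\frac2\pi\arctan t$ and $\Pr[|Z|\ge t]=\frac2\pi\arctan\frac1t$. So for $x\ne0$ and $t>0$,
$$
\Pr\big[|c_j\cdot x|\le t\big]\le\frac t{\|x\|},\qquad
\Pr\big[|c_j\cdot x|\ge t\big]\le\frac{\|x\|}t.\tag{2}
$$

For each $a\in A$, fix a nearest neighbor $a^*\in B$ in advance, and let $r_j=|c_j\cdot(a-a^*)|$. Choose an order $j$ in which $r_j$ is smallest. One of the two lists of $a$ in that order contains $a^*$. Let $P_a$ be the prefix of that list ending at $a^*$, and put
$$
W_a=\sum_{b\in P_a}\|a-b\|.
$$
These objects are used only in the analysis.

**Lemma 2.** $\mathbb E[W_a]\le6n\cdot\mathrm{opt}_a$.

*Proof.* If $a\in B$, then $P_a$ consists of $a$ alone and $W_a=0$. Otherwise fix $b\in B$. If $b\in P_a$, then in the chosen order $b$ equals $a^*$ or lies between $a$ and $a^*$. So for some $j\in\{1,2,3\}$,
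$$
|c_j\cdot(a-b)|\le\min_{i\ne j}r_i .
$$
The right side is independent of $c_j$. The union bound, symmetry and the first inequality in (2) therefore give
$$
\Pr[b\in P_a]\le\frac{3\,\mathbb E[\min(r_2,r_3)]}{\|a-b\|}.
$$
Since $r_2$ and $r_3$ are independent, the second inequality in (2) gives
$$
\mathbb E[\min(r_2,r_3)]=\int_0^\infty\Pr[r_2\ge t]^2\,dt
\le\int_0^\infty\min\Big(1,\frac{\mathrm{opt}_a}t\Big)^2dt=2\,\mathrm{opt}_a .
$$
Thus
$$
\Pr[b\in P_a]\le\frac{6\,\mathrm{opt}_a}{\|a-b\|}.\tag{3}
$$
Multiply by $\|a-b\|$ and sum over $b\in B$. ∎

Let $R(a,u)$ be the number of rounds in the trial $(a,u)$.

**Lemma 3.** $\displaystyle\sum_{u=1}^{D_a}R(a,u)\le n\cdot\mathrm{opt}_a+2W_a$.

*Proof.* Every trial has at most $n$ rounds, so the values $u\le\mathrm{opt}_a$ contribute at most $n\cdot\mathrm{opt}_a$.

Now let $u>\mathrm{opt}_a$. The trial stops at the latest when it reaches $a^*$ at the end of $P_a$. In every round but the last, it reads a new point $b\in P_a$ and does not stop, which means $\|a-b\|\ge u$. Therefore
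$$
R(a,u)\le1+\big|\{b\in P_a:\|a-b\|\ge u\}\big| .
$$
Each $b\in P_a$ is counted for at most $\|a-b\|$ values of $u$. So the values $u>\mathrm{opt}_a$ contribute at most $D_a+W_a$. Finally, $D_a\le W_a$, because $P_a$ contains the first entry of a list. ∎

Fix the orders again. Whether the $i$-th trial takes place depends only on the earlier trials. So the expected total number of rounds is
$$
\sum_{i\ge1}\Pr[T\ge i]\cdot\frac1D\sum_{(a,u)\in\Omega}R(a,u)
=\frac k{\mathrm{CH}}\sum_{(a,u)\in\Omega}R(a,u)
\le k\Big(n+\frac2{\mathrm{CH}}\sum_{a\in A}W_a\Big),
$$
where we used $\mathbb E[T]=kD/\mathrm{CH}$ and Lemma 3. Averaging over $c_1,c_2,c_3$ with Lemma 2 gives
$$
\mathbb E[\text{total number of rounds}]\le13kn.\tag{4}
$$
A round computes at most six distances, so it takes time $O(d)$.

## 4. Implementation on the word RAM

Two routine details remain.

**Drawing from $\Omega$ in expected constant time.** Let $L=\lceil D/n\rceil$. Cut each range $\{1,\dots,D_a\}$ into blocks of length $L$, padding the last block. There are at most $D/L+n\le2n$ blocks, and we list them in an array in time $O(n)$. Draw a uniform block and a uniform position in it, and retry if that position is padding. There are at most $n(L-1)<D$ padded positions, so each attempt succeeds with probability at least $1/2$.

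**Producing the three orders in time $O(nd)$.** We show that $O(\log n)$-bit approximations to the $c_j$ give exactly the same orders with probability at least $9/10$.

Let $\eta=1/(120n^2)$. The set $A\cup B$ has at most $2n^2$ pairs of distinct points $x,y$. By (2) and a union bound, with probability at least $19/20$,
$$
|c_j\cdot(x-y)|>\eta\|x-y\|\quad\text{for all these pairs and all }j .
$$
In that event, changing each entry of each $c_j$ by at most $\eta$ changes none of the orders.

Write each of the $3d$ entries as $\tan(\pi(U-\frac12))$, with $U$ uniform in $(0,1)$, and let $\gamma=1/(120d)$. With probability at least $19/20$, every $U$ lies in $[\gamma,1-\gamma]$. The implementation draws only the first $O(\log n)$ bits of each $U$. It aborts if a truncated value falls outside $[\gamma/2,1-\gamma/2]$.

On that interval the function has magnitude $O(d)$ and derivative $O(d^2)$, so the bits drawn determine the entry to within $\eta/2$. Power series then give an $O(\log n)$-bit fixed-point number within $\eta$ of the entry, in time $\mathrm{polylog}(n)=O(n)$ per entry.

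After scaling, the approximate projections are integers of magnitude $\mathrm{poly}(n)$. They are computed in time $O(nd)$ and radix sorted in time $O(n)$. One pass through each order sets up the list pointers.

**Proof of Theorem 1.** With the exact orders, (4) shows that Steps 2–4 take expected time at most $Cknd$ for a constant $C$. Abort them after time $10Cknd$, and output $0$ on any abort. The worst-case running time is now $O(nd/\varepsilon^2)$. The answer can be wrong only if one of the following happens.

- The implementation does not produce the exact orders. This has probability at most $1/10$.
- The run on the exact orders exceeds the time limit. By Markov's inequality, this has probability at most $1/10$.
- The unrestricted run on the exact orders is inaccurate. By (1), this has probability at most $1/10$.

So the answer is correct with probability at least $7/10>2/3$. ∎

## 5. Extensions

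Nothing in this section is needed for Theorem 1.

**Long coordinates.** The appendix of [FI25] treats $w$-bit coordinates on a RAM with $w$-bit words, for any $w\ge\log n$, by a separate reduction. Our algorithm needs no reduction. All its numbers have $O(w)$ bits, and only radix sort used the polynomial bound on the coordinates. On such a machine, $n$ integers can be sorted in time $O(n\log\log n)$ [AHNR95]. The total time is then $O(nd/\varepsilon^2+n\log\log n)$, which is within the Feng–Indyk bound.

**Other norms.** The next result improves the running times in [FW26] and needs no lower bound on $d$.

**Corollary 4.** Fix a rational $p\in(1,2]$. For $1/\mathrm{poly}(n)\le\varepsilon\le1$, Theorem 1 also holds for the $\ell_p$ norm.

*Proof.* We make three changes.

*Projections.* Draw the entries of $c_j$ from the $p$-stable law with characteristic function $e^{-|s|^p}$. Then $c_j\cdot x$ is distributed as $\|x\|_pZ$, where $Z$ has the same law. Fourier inversion bounds the density of $Z$ by $\Gamma(1+1/p)/\pi\le1/\pi$. For $t\ge2$, the standard truncation inequality for characteristic functions gives
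$$
\Pr[|Z|\ge t]\le t\int_0^{2/t}(1-e^{-s^p})\,ds\le t\int_0^{2/t}s\,ds=\frac2t .
$$
The bound $2/t$ is trivial for $t<2$. So (2) holds for $\|\cdot\|_p$, with an extra factor $2$ in the second inequality.

*Precision.* Since $\|x\|_1\le d\|x\|_p$, the argument of Section 4 applies if we compute the entries to within $\eta/d$. By [CMS76], an entry can be generated as
$$
\frac{\sin p\theta}{(\cos\theta)^{1/p}}\left(\frac{\cos((1-p)\theta)}{\ln(1/V)}\right)^{(1-p)/p},
$$
with $\theta$ and $V$ independent and uniform in $(-\frac\pi2,\frac\pi2)$ and $(0,1)$. At distance $\Omega(1/d)$ from the endpoints, this function and its first derivatives are bounded by $\mathrm{poly}(d)$. So $O(\log n)$ bits again suffice.

*Distances.* Let $K=\lceil2/\varepsilon\rceil$. Replace each distance by a deterministically computed integer $\rho(a,b)$ with
$$
K\|a-b\|_p\le\rho(a,b)\le(1+\varepsilon)K\|a-b\|_p .
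$$
Nonzero distances are at least $1$, so we may overestimate $K\|a-b\|_p$ by a factor of at most $1+\varepsilon/2$ and round up.

To do this in time $O(d)$, it suffices to evaluate $x^\alpha$ in constant time with relative error $1/\mathrm{poly}(n)$, for $\alpha\in\{p,1/p\}$ and positive integers $x\le\mathrm{poly}(n)$. Write $x=2^hm(1+\delta)$, where $m$ consists of the leading $\lceil\frac12\log_2n\rceil$ bits of $x$ (all its bits, if there are fewer). Then $0\le\delta=O(n^{-1/2})$. Tables of size $O(\sqrt n\log n)$, built in time $O(n)$, give $h$ and $(2^hm)^\alpha$ with $O(1)$ lookups. A constant number of terms of the binomial series gives $(1+\delta)^\alpha$.

Section 3 never uses the triangle inequality, so it applies to $\rho$, with $24$ in place of $6$ in (3). Dividing the output by $K$ gives a $(1+\varepsilon)^2$-approximation. Running the algorithm with $\varepsilon/3$ in place of $\varepsilon$ completes the proof. ∎
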